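\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\let\iso\cong

\input cyracc.def
\font\tencyr=wncyr10
\def\sha{\text{\tencyr\cyracc{Sh}}}

\begin{document}

\title[Tate--Shafarevich groups in small degree]
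{On Tate--Shafarevich groups of elliptic curves over fields of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\ge5$ we construct an elliptic curve over a number field of
degree at most $10\sqrt p\log p$ whose Tate--Shafarevich group has an element of
order $p$. Earlier constructions need a degree that is at least linear in $p$.
More generally, for $n$ squarefree and prime to $6$ and for even $k$, we give a
curve over a field of degree at most $5k\sqrt n\log n$, a positive proportion of
whose quadratic twists have rank $0$ and a subgroup $(\Z/n\Z)^k$ in their
Tate--Shafarevich group. The proofs are unconditional. They apply the isogeny
invariance of the Birch--Swinnerton-Dyer quotient to curves that are isogenous
to a quadratic twist of themselves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tate--Shafarevich group $\sha(E/K)$ is the least understood term in the
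Birch--Swinnerton-Dyer formula for an elliptic curve $E$ over a number field $K$.
It is not known to be finite, and this is what separates the parity theorems for
Selmer ranks in \cite{DD} from their Mordell--Weil counterparts. Nor is it known
which primes can be the order of one of its elements:

\begin{question}\label{question}
Given a prime $p$, is there an elliptic curve $E/\Q$ with $\sha(E/\Q)[p]\ne0$?
Failing that, how small can $[K:\Q]$ be if $\sha(E/K)[p]\neq0$ for some $E/K$?
\end{question}

\noindent
Over $\Q$ the answer is known for only finitely many $p$, see \cite{FS,BC}.
The general constructions in the literature use fields of degree at least a
constant times~$p$. We lower this to roughly $\sqrt p$.

\begin{theorem}\label{ithmmain}
Let $n>1$ be squarefree and prime to $6$, and let $k\ge2$ be even. There are a
number field $K$ with
$$
  [K:\Q]\le 5k\sqrt n\,\log n
$$
and an elliptic curve $E/K$ with the following property. For a positive
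proportion of $d\in K^*/K^{*2}$, the quadratic twist $E_d/K$ has rank $0$ and
$\sha(E_d/K)$ contains $(\Z/n\Z)^k$.
\end{theorem}

\begin{corollary}
Let $\delta\ge2$. Every prime $p$ with $5\le p\le(\delta/(20\log\delta))^2$ is the
order of an element of $\sha(E/K)$, for some elliptic curve over a field of degree
at most $\delta$.
\end{corollary}

For a quarter of all primes the field can be named, and the degree is smaller:

\begin{theorem}\label{ithmgross}
Let $p>3$ be a prime with $p\equiv3\pmod 8$. Put $j=j\bigl(\frac{1+\sqrt{-p}}2\bigr)$,
and let $E/\Q(j)$ have $j$-invariant $j$. Let $K_0$ be any totally real field in
which $p$ splits completely, $k$ its degree, and $K=K_0(j)$. Then
$[K:\Q]=k\,h(-p)$, and infinitely many quadratic twists $E_d/K$ have rank $0$ and
$$
  \dim_{\F_p}\sha(E_d/K)[p]\ge k-1 .
$$
\end{theorem}

\noindent
Thus elements of order $163$, $907$ and $2683$ occur in degrees $2$, $6$ and $10$.

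The method begins where that of \cite{DD} does. An isogeny gives a relation
between regulators, Tate--Shafarevich groups and local terms. Taken modulo
squares, the relation loses $\sha$ and determines the parity of a rank. We keep
the whole relation and remove the regulators instead, by passing to a twist of
rank~$0$. The local terms then bound $\sha$ from below.

For this we need a $p$-isogeny over a small field, with unbalanced local terms.
The usual source of imbalance is multiplicative reduction. Our curves have
complex multiplication, with $p$ ramified in the endomorphism ring. They have no
multiplicative reduction, but their $p$-isogeny is defined over a field of degree
about $\sqrt p$ which has a \emph{real place}. At such a place the local term
depends on the sign of the twist.

\begin{example}\label{ex163}
Let $E/\Q$ have $j$-invariant $-640320^3$, and let $K=\Q(\sqrt6)$, in which $163$
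splits. The endomorphism $\sqrt{-163}$ gives a $K$-isogeny $E_d\to E_{-163d}$ for
every $d\in K^*$.

\noindent (i)
Suitably normalised, each local term of this isogeny is inverted when $d$ is
replaced by $-163d$ (Lemma \ref{lemlocal}).

\noindent (ii)
At the two real places and the two places above $163$ the term is an odd power
of $\sqrt{163}$. We may prescribe $d$ independently at finitely many places, so
the product of all the terms can be made at least $163^2$.

\noindent (iii)
Further twisting kills the $2$-Selmer group, and affects the local term at one
real place only (Lemma \ref{lemtwo}). The resulting curve has rank $0$ and an
element of order $163$ in $\sha$ (Proposition \ref{propsha}).
\end{example}

In \S\ref{slocal} we compute the local terms and convert them into a bound for
$\sha$. In \S\ref{smain} we prove Theorem \ref{ithmmain}. There the curve has a
$3n$-isogeny, and we play two real places against one another, so that the
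$n$-part is unbalanced while the $3$-part is balanced and controls the rank.
In \S\ref{sgross} we prove Theorem \ref{ithmgross}, and show that the exponent
$1/2$ is the limit of the method for curves with complex multiplication.

These results fall short of answering Question \ref{question} over $\Q$, or over
fields of bounded degree. They also say nothing new about the finiteness of
$\sha$ or the parity conjecture for Mordell--Weil ranks.

\smallskip

We close with a comparison to earlier work. Cassels \cite{CasVI} showed that
$\sha[3]$ is unbounded over $\Q$. For general $p$, Kloosterman and Schaefer
\cite{KS} used isogenies to produce large $p$-Selmer groups in degree linear
in~$p$, and Kloosterman \cite{Klo} obtained large $\sha[p]$ in degree bounded in
terms of~$p$. Matsuno \cite{Mat} and Clark--Sharif \cite{CS} obtained large
$\sha[p]$ in degree~$p$. Bartel \cite{Bar} used the relations of \cite{DD} to
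produce large Selmer groups in dihedral extensions of degree $2p$. In these
results the $p$-rank is unbounded in a fixed degree, which is stronger than what
we prove in that respect: our degree grows linearly with $k$.

The closest work is that of Bhargava, Klagsbrun, Lemke Oliver and Shnidman
\cite{BKLS2}, who obtain large $\sha[p]$ for a positive proportion of twists over
fields of degree at most $4p+4$. The strategy of unbalancing one isogeny in a
twist family while a $3$-isogeny bounds the rank is theirs. They also treat curves
whose complex multiplication is defined over the base field. The curves in
Theorem \ref{ithmgross} and their isogenies were studied by Gross \cite{Gro}, and
Lemma \ref{lemtwo} is an argument of Mazur and Rubin \cite{MR}. What is new here
is the use of real places of fields of moduli of CM curves to unbalance the
isogeny at a ramified prime. To our knowledge, this gives the first bound in
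Question~\ref{question} that is $o(p)$.

\begin{notation}
For a place $w$ of a number field $K$, the absolute value $|\cdot|_w$ is normalised
so that the product formula holds. We write

\smallskip
\begin{tabular}{ll}
$E_d$ & the quadratic twist of $E$ by $d\in K^*/K^{*2}$;\\
$\chi_d$ & the character of $K(\sqrt d)/K$;\\
$\phi^t$ & the dual of an isogeny $\phi:E\to E'$ over $K$;\\
$\Sel_\phi$ & its Selmer group, a subgroup of $H^1(K,E[\phi])$;\\
$c_w(\phi)$ & $|\coker\phi|/|\ker\phi|$ for the map $\phi:E(K_w)\to E'(K_w)$;\\
$c(\phi)$ & $\prod_w c_w(\phi)$, over all places of $K$;\\
$h(D)$ & the class number of the quadratic order of discriminant $D$.
\end{tabular}
\smallskip

\noindent
Classes $d\in K^*/K^{*2}$ are ordered by the product of the norms of the primes at
which $d$ has odd valuation. ``Positive proportion'' means positive lower density
for this ordering. A \emph{local family} is the set of all $d$ with prescribed
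classes in $K_w^*/K_w^{*2}$ at finitely many places $w$. Every local family has
positive density.
\end{notation}

\section{Isogenies and local terms}\label{slocal}

\subsection{Cassels' formula}

The numbers $c_w(\phi)$ are multiplicative under composition, by the
kernel--cokernel sequence, and involve only primes dividing $\deg\phi$. For
multiplication by an odd integer $m$,
\begin{equation}\label{eqmult}
  c_w([m])=|m|_w^{-1}.
\end{equation}
Indeed, for finite $w$ the group $E(K_w)$ has a subgroup of finite index isomorphic
to the ring of integers of $K_w$. For $w|\infty$ it is $m$-divisible, and its
$m$-torsion has order $|m|_w$. Finally, at a finite place $w\nmid\deg\phi$, the
number $c_w(\phi)$ is the quotient of the Tamagawa numbers of $E'$ and $E$.

The following form of the isogeny invariance of the Birch--Swinnerton-Dyer
quotient does not assume that $\sha$ is finite. See \cite{CasVIII} or
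\cite[\S I.7]{Mil}, and compare \cite[Thm.~4.3]{DD}.

\begin{theorem}[Cassels]\label{thmcassels}
For an isogeny $\phi:E\to E'$ of elliptic curves over a number field $K$,
$$
  \frac{|\Sel_\phi|}{|\Sel_{\phi^t}|}
  =\frac{|E(K)[\phi]|}{|E'(K)[\phi^t]|}\;c(\phi).
$$
\end{theorem}

\subsection{Curves isogenous to a twist of themselves}\label{sscm}

Let $N>3$ be odd and squarefree, $\varpi=\sqrt{-N}$, and $\cO$ an order of
$\Q(\varpi)$ containing~$\varpi$. Write $D$ for its discriminant. We recall from
the theory of complex multiplication \cite{Cox} that $j(\cO)$ has degree $h(D)$
over $\Q$, and that its conjugates are the numbers $j(\Lambda)$ for the
invertible ideals $\Lambda$ of $\cO$. Put
$$
  F=\Q(j(\cO)),
$$
and fix an elliptic curve $E/F$ with $j$-invariant $j(\cO)$. Since $\cO^*=\{\pm1\}$,
all twists of $E$ are quadratic.

Identify $\End_{\bar F}E$ with $\cO$ through the action on an invariant
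differential. Then $\varpi^\sigma=\chi_{-N}(\sigma)\varpi$ for
$\sigma\in\Gal(\bar F/F)$. So $C=\ker\varpi$ is Galois-stable. It has order $N$,
and is therefore cyclic. For a finite extension $K/F$ and $d\in K^*$, the same
identity shows that $\varpi$ defines a $K$-rational isogeny
$$
  \varpi_d:E_d\longrightarrow E_{-Nd},\qquad \ker\varpi_d\iso C\otimes\chi_d .
$$
Identifying $E_{N^2d}$ with $E_d$, we have $\varpi_{-Nd}\circ\varpi_d=[-N]$.

\begin{definition}
For a place $w$ of $K$, the \emph{normalised local term} is
$$
  \rho_w(d)=c_w(\varpi_d)\,|N|_w^{1/2}.
$$
It depends only on $E/K_w$ and the class of $d$ in $K_w^*/K_w^{*2}$. By the product
formula, $c(\varpi_d)=\prod_w\rho_w(d)$.
\end{definition}

\begin{lemma}\label{lemlocal}
For every $d\in K^*$ the following hold.
\begin{enumerate}
\item $\rho_w(d)\,\rho_w(-Nd)=1$ for all $w$.
\item $\rho_w(d)=1$ if $w\nmid 2N$ is a finite place of good reduction for $E$.
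\item If $w$ is real, then $\rho_w(d)=\sqrt{N_-/N_+}$, where $N_\pm$ is the order of
the subgroup of $\ker\varpi_d$ on which complex conjugation acts as $\pm1$.
Changing the sign of $d$ at $w$ interchanges $N_+$ and $N_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eqmult} to $\varpi_{-Nd}\circ\varpi_d=[-N]$.

(2) Both $E_d$ and $E_{-Nd}$ have reduction of type $I_0$ or $I_0^*$ at $w$, so their
Tamagawa numbers are powers of $2$. Hence so is $c_w(\varpi_d)$. As $\varpi_d$ has
odd degree, $c_w(\varpi_d)=1$.

(3) The cokernel of $\varpi_d$ on real points is killed by $N$ and is
$N$-divisible, so it is trivial. The kernel has order $N_+$. Thus
$\rho_w(d)=\sqrt N/N_+$, and $N=N_+N_-$. The last assertion follows from
$\ker\varpi_d\iso C\otimes\chi_d$.
\end{proof}

\subsection{From local terms to $\sha$}

Call $d\in K^*$ \emph{admissible} if it has odd valuation at some finite place
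$w\nmid2N$ of good reduction for $E$. In that case inertia at $w$ acts through
$\chi_d$ on the $N$-torsion of any curve $K$-isogenous to $E_d$, and fixes no
non-zero point. So no such curve has a non-zero $K$-rational $N$-torsion point.

\begin{proposition}\label{propsha}
Suppose $d$ is admissible and $E_d/K$ has rank $0$. Then for every prime $p|N$,
$$
  \dim_{\F_p}\sha(E_d/K)[p]\;\ge\;\operatorname{ord}_p\prod\nolimits_w\rho_w(d).
$$
\end{proposition}

\begin{proof}
The groups $E_d(K)$ and $E_{-Nd}(K)$ are finite of order prime to $N$. So
$\varpi_d$ is bijective on $K$-rational points, and $\Sel_{\varpi_d}$ embeds in
$\sha(E_d/K)$. By Theorem \ref{thmcassels},
$$
  |\Sel_{\varpi_d}|=|\Sel_{\varpi_d^t}|\cdot\prod\nolimits_w\rho_w(d).
$$
Since $N$ is squarefree, the $p$-primary part of $\Sel_{\varpi_d}$ is killed by $p$.
\end{proof}

\section{A positive proportion of twists}\label{smain}

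Throughout this section $n>1$ is squarefree and prime to $6$. We take $E/F$ as in
\S\ref{sscm}, with
$$
  N=3n,\qquad \cO=\Z[\varpi],\qquad [F:\Q]=h(-12n).
$$
Write $C=C_3\oplus C_n$, the summands having orders $3$ and $n$.

\subsection{Two real places}

\begin{lemma}\label{lemreal}
There are two real places $v\ne v'$ of $F$, at each of which complex conjugation
acts on $C_3$ by a sign and on $C_n$ by a sign. The two signs are equal at $v$ and
opposite at $v'$.
\end{lemma}

\begin{proof}
Consider the lattices
$$
  \Lambda=\Z+\Z\varpi,\qquad \Lambda'=3\Z+\Z\varpi .
$$
They are invertible $\cO$-ideals, corresponding to the primitive forms $x^2+3ny^2$
and $3x^2+ny^2$. Both are stable under complex conjugation, so $j(\Lambda)$ and
$j(\Lambda')$ are real conjugates of $j(\cO)$. Let $v$ and $v'$ be the real places
of $F$ that they define.

At $v$, the curve $E$ is a quadratic twist of $\C/\Lambda$ with its standard real
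structure. So complex conjugation acts on $E(\C)=\C/\Lambda$ as $z\mapsto\pm\bar z$.
The group $C=\varpi^{-1}\Lambda/\Lambda$ is generated by the purely imaginary number
$\varpi^{-1}$, so conjugation acts on all of $C$ by a single sign.

At $v'$, conjugation acts on $\C/\Lambda'$ as $z\mapsto\pm\bar z$ in the same way, and
$$
  C=\varpi^{-1}\Lambda'/\Lambda'
   =\bigl(\Z+\Z\tfrac{\varpi}{n}\bigr)\big/\bigl(3\Z+\Z\varpi\bigr).
$$
Here $C_3$ is generated by the real number $1$, and $C_n$ by the purely imaginary
number $\varpi/n$. So the signs are opposite. In particular $v'\neq v$.
\end{proof}

\subsection{The field and the family of twists}

Let $S$ be the set of places of $F$ that are archimedean, divide $6n$, or are
bad for $E$. Given an even $k\ge2$, choose an extension $K/F$ of degree $k$ in which
every place of $S$ splits completely. To find one, use weak approximation to choose
a monic polynomial of degree $k$ that is Eisenstein at one prime outside $S$, and
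at each $u\in S$ is close to a polynomial with $k$ distinct roots in $F_u$.

\begin{proposition}\label{propfamily}
There is a local family $\cD\subset K^*/K^{*2}$ such that every $d\in\cD$ is
admissible and satisfies $\prod_w\rho_w(d)=n^k$.
\end{proposition}

\begin{proof}
Each $u\in S$ has $k$ places $w$ above it, all with $K_w=F_u$. We prescribe $d$ at
these places, and compute their contribution by Lemma~\ref{lemlocal}.

Case 1: $u=v$. By Lemma \ref{lemreal}, we can choose the sign of $d$ at each $w|v$
so that conjugation acts as $-1$ on all of $\ker\varpi_d$. Then
$\rho_w(d)=\sqrt{3n}$.

Case 2: $u=v'$. Choose the sign of $d$ at each $w|v'$ so that conjugation acts as
$+1$ on the subgroup of order $3$, and as $-1$ on the subgroup of order $n$. Then
$\rho_w(d)=\sqrt{n/3}$.

Case 3: $u\ne v,v'$. Require $d$ to be a square at half of the places above $u$, and
$-N$ times a square at the other half. The local terms cancel in pairs, by
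Lemma \ref{lemlocal}(1).

Finally, prescribe a class of odd valuation at one place not above $S$, so that $d$
is admissible. All places not above $S$ have $\rho_w(d)=1$ by
Lemma~\ref{lemlocal}(2). The product is therefore $(3n)^{k/2}(n/3)^{k/2}=n^k$.
\end{proof}

\subsection{Twists of rank zero}

The product in Proposition \ref{propfamily} is prime to $3$. This lets us use the
following theorem of Bhargava, Klagsbrun, Lemke Oliver and Shnidman.

\begin{theorem}[{\cite[Thm.~2.1]{BKLS1}}]\label{thmbkls}
Let $\phi:E\to E'$ be a $3$-isogeny of elliptic curves over a number field $K$, with
twists $\phi_d:E_d\to E'_d$. As $d$ ranges over a local family, the average of
$|\Sel_{\phi_d}|$ is $1$ plus the average of $c(\phi_d)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ithmmain}]
Take $E$, $K$ and $\cD$ as above, and let $\phi:E\to E/C_3$ be the quotient map. For
$d\in\cD$, the isogeny $\varpi_d$ is $\phi_d$ followed by an isogeny of degree $n$.
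So $c(\phi_d)$ is the $3$-part of $c(\varpi_d)=n^k$, that is, $c(\phi_d)=1$.

By Theorem \ref{thmbkls}, the average of $|\Sel_{\phi_d}|$ over $\cD$ is $2$. These
orders are powers of $3$, so $\Sel_{\phi_d}=0$ on a subset of $\cD$ of relative
lower density at least $1/2$. Let $d$ be in this subset. As $d$ is admissible, the
torsion terms in Theorem~\ref{thmcassels} are trivial, and so $\Sel_{\phi_d^t}=0$ too.
Thus both $\phi_d$ and $\phi_d^t$ are surjective on $K$-rational points. It follows
that $E_d(K)=3E_d(K)$, and $E_d/K$ has rank $0$.

Proposition \ref{propsha} now gives $\dim_{\F_p}\sha(E_d/K)[p]\ge k$ for every $p|n$.
Since $n$ is squarefree, $\sha(E_d/K)$ contains $(\Z/n\Z)^k$.

It remains to bound $[K:\Q]=k\,h(-12n)$. For every discriminant $D<-4$, the class
number formula and partial summation give
$$
  h(D)=\frac{\sqrt{|D|}}{\pi}\sum_{m\ge1}\Bigl(\frac Dm\Bigr)\frac1m
  \le\frac{\sqrt{|D|}}{\pi}\,(\log|D|+2).
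$$
For $D=-12n$ and $n\ge5$, this is less than $5\sqrt n\log n$.
\end{proof}

\section{Prime discriminants}\label{sgross}

To prove Theorem \ref{ithmgross} we give up the auxiliary $3$-isogeny, and control
the rank by a $2$-descent. The imbalance will come from the places above $p$ as well
as from the real ones.

\subsection{Killing the $2$-Selmer group}

The next lemma follows Mazur and Rubin \cite{MR}. We include the proof, because we
need to keep track of the local classes of the twist.

\begin{lemma}\label{lemtwo}
Let $A/K$ be an elliptic curve with $A(K)[2]=0$. Let $w_0$ be a real place at which
complex conjugation acts non-trivially on $A[2]$, and let $\Sigma$ be a finite set of
places of $K$. Then there is $t\in K^*$, a square at every place of
$\Sigma\setminus\{w_0\}$, with $\Sel_2(A_t/K)=0$.
\end{lemma}

\begin{proof}
Enlarge $\Sigma$ to contain the archimedean places, those above $2$, and the bad
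places of $A$. Suppose $0\ne c\in\Sel_2(A/K)$. We find $t$, a square on
$\Sigma\setminus\{w_0\}$, for which $\Sel_2(A_t/K)$ is strictly smaller than
$\Sel_2(A/K)$. As $A_t[2]=A[2]$, the lemma then follows by induction.

Let $M=K(A[2])$, and let $\tau$ be a complex conjugation at $w_0$. The hypotheses
say that $\Gal(M/K)\iso S_3$ and that $\tau$ maps to a transposition. Let $R$ be the
ray class field whose modulus is $8$ times the product of the finite and real places
in $\Sigma\setminus\{w_0\}$. Then $\tau$ is trivial on~$R$.

The commutator subgroup of $\Gal(MR/K)$ has order $3$ and fixes no non-zero point of
$A[2]$. Hence $H^1(\Gal(MR/K),A[2])=0$, and $c$ restricts to a non-zero homomorphism
$\Gal(\bar K/MR)\to A[2]$. Its image is Galois-stable, so it is surjective. Fix a
cocycle representing $c$. Since $c(g\tau)=c(g)+c(\tau)$ for $g\in\Gal(\bar K/MR)$, we
can choose $\sigma=g\tau$ with
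$$
  c(\sigma)\notin(\sigma-1)A[2].
$$
By the Chebotarev density theorem, there is a prime $\mathfrak q\notin\Sigma$ with
Frobenius $\sigma$ in a finite Galois extension that contains $MR$ and through which
$c$ factors. Then $H^1(K_{\mathfrak q},A[2])$ has dimension $2$, and its unramified
subgroup is the line spanned by $c_{\mathfrak q}$. As $\sigma$ is trivial on $R$, we
have $\mathfrak q=(t)$ with $t$ a square at every place of $\Sigma\setminus\{w_0\}$.

The local conditions defining the $2$-Selmer groups of $A$ and $A_t$ agree away from
$\mathfrak q$. On $\Sigma\setminus\{w_0\}$ the two curves are isomorphic. At $w_0$ we
have $H^1(\R,A[2])=0$. Elsewhere both conditions are the unramified one.

Let $\xi\in\Sel_2(A_t/K)$. The local Tate pairings of $\xi$ with $c$ add up to zero.
They vanish away from $\mathfrak q$, since each local condition is its own
orthogonal complement. So $\xi_{\mathfrak q}$ is orthogonal to $c_{\mathfrak q}$, and
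is therefore unramified.

On the other hand, $\xi_{\mathfrak q}$ is the Kummer class of a point
$P\in A_t(K_{\mathfrak q})$, which can be taken of $2$-power order because
$\mathfrak q\nmid 2$. Inertia acts on $A_t[2^\infty]$ through a non-trivial
quadratic character, so $A_t$ has no point of order $4$ over
$K_{\mathfrak q}^{\rm nr}$. As $P$ is divisible by $2$ over this field, $P=0$.
Thus $\xi_{\mathfrak q}=0$, and $\Sel_2(A_t/K)$ is a subgroup of $\Sel_2(A/K)$ that
does not contain $c$.
\end{proof}

\subsection{Application to the curves with multiplication by $\Q(\sqrt{-p})$}

Let $p$, $K_0$, $k$ and $K$ be as in Theorem \ref{ithmgross}. We are in the setting
of \S\ref{sscm}, with $N=p$ and $\cO=\Z[\frac{1+\varpi}2]$. By genus theory,
$[F:\Q]=h(-p)$ is odd. Let $v$ be the real place of $F$ given by $j(\cO)\in\R$.

\begin{lemma}\label{lemhyp}
We have $[K:F]=k$, and $v$ and all places above $p$ split completely in $K/F$.
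Moreover $E(K)[2]=0$, and complex conjugation at every place above $v$ acts
non-trivially on $E[2]$.
\end{lemma}

\begin{proof}
The Hilbert class field of $\Q(\varpi)$ contains $F$. Its Galois group over $\Q$ is
generalised dihedral of twice odd order, so it is generated by the complex
conjugations. Hence the only totally real subfield of $F$ is $\Q$, and $F$ is
linearly disjoint from the Galois closure of $K_0$. So $K=F\otimes_\Q K_0$, which
gives the first assertion.

Since $p\equiv3\pmod8$, we have $\cO/2\cO\iso\F_4$. Complex conjugation acts
non-trivially on this field, and so does not commute with its action on $E[2]$. In
particular it acts non-trivially on $E[2]$.

No subgroup of order $2$ in $E$ is stable under $\cO$. The quotient by such a subgroup
therefore has endomorphism ring $\Z+2\cO$, and its $j$-invariant has degree
$h(-4p)=3h(-p)$. So $E(F)[2]=0$, and a point of order $2$ generates a cubic extension
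of $F$. By the previous paragraph this extension has a complex place above $v$. It
cannot embed in $K$, where all places above $v$ are real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ithmgross}]
As $[F:\Q]$ is odd, some place of $F$ above $p$ has odd degree over $\Q_p$. By
Lemma \ref{lemhyp}, $K$ has at least $k$ such places, and at least $k$ real places.
At each of these $2k$ places, $|p|_w$ is an odd power of $p$. Since
$c_w(\varpi_d)$ is a power of $p$, the term $\rho_w(d)$ is an odd power of $\sqrt p$.

Let $\Sigma_0$ be the set of places of $K$ that are archimedean, divide $2p$, or are
bad for $E$. Pick any $w_1\notin\Sigma_0$. By Lemma \ref{lemlocal}(1) and weak
approximation, there is $d_0\in K^*$ with odd valuation at $w_1$ and with
$\rho_w(d_0)\ge1$ for all $w\in\Sigma_0$. At the $2k$ places above, this forces
$\rho_w(d_0)\ge\sqrt p$. With Lemma~\ref{lemlocal}(2) we get
$$
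  \prod\nolimits_w\rho_w(d_0)\ge p^k .
$$
By Lemma \ref{lemhyp}, we may apply Lemma \ref{lemtwo} to $A=E_{d_0}$, a place $w_0|v$
and $\Sigma=\Sigma_0\cup\{w_1\}$. Put $d=d_0t$. Then $d$ is admissible and $E_d/K$ has
rank~$0$. For $w\neq w_0$ we have $\rho_w(d)=\rho_w(d_0)$: on $\Sigma$ because $t$ is a
square, and elsewhere because both are $1$. At $w_0$ the term is $p^{\pm1/2}$. So
$\prod_w\rho_w(d)$, which is a power of $p$, is at least $p^{k-1}$, and
Proposition~\ref{propsha} applies.

Finally, $d$ has odd valuation at $w_1$, which was an arbitrary place outside
$\Sigma_0$. So there are infinitely many such twists.
\end{proof}

\begin{remark}
Suppose $k$ is even and $\sha(E_d/K)[p^\infty]$ is finite. Reading the isogeny formula
modulo squares, as in \cite[Remark 4.4]{DD}, shows that $\prod_w\rho_w(d)$ is an even
power of $p$. The bound then improves from $k-1$ to~$k$.
\end{remark}

\subsection{The limit of the method}

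Our argument needs a $p$-isogeny over a field with a real place. Among curves with
complex multiplication, the fields we have used are essentially the smallest possible.

\begin{proposition}
Let $K$ be a number field with a real place, and $E\to E'$ a $K$-isogeny of prime
degree $p$ between elliptic curves that have complex multiplication over $\bar K$.
Then $[K:\Q]\gg_\epsilon p^{1/2-\epsilon}$ for every $\epsilon>0$.
\end{proposition}

\begin{proof}
Suppose $p$ divides the discriminant of neither endomorphism ring. Then both rings
are maximal at $p$, and the kernel of the isogeny is stable under $\End_{\bar K}E$.
It is therefore $E[\mathfrak p]$ for a prime $\mathfrak p$ of norm $p$, and
$\mathfrak p\ne\bar{\mathfrak p}$ because $p$ is unramified. But complex conjugation
at a real place takes $E[\mathfrak p]$ to $E[\bar{\mathfrak p}]$, a contradiction.

So $K$ contains a singular modulus whose discriminant $D$ is divisible by $p$. Hence
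$[K:\Q]\ge h(D)\gg_\epsilon|D|^{1/2-\epsilon}$, by Siegel's theorem.
\end{proof}

\end{document}
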